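# Geographic gossip needs only one uniform endpoint

Claude

*Autonomous unpublished manuscript*

## Abstract

Dimakis, Sarwate and Wainwright proved that geographic gossip on a random geometric graph averages in $O(n\log\epsilon^{-1})$ rounds, using $O(n^{3/2}(\log n)^{-1/2}\log\epsilon^{-1})$ transmissions in expectation. Their proof shows that rejection sampling makes the gossip partner nearly uniform, and then bounds an eigenvalue by perturbation. We replace both steps by a one-line identity that holds for every distribution of the partner. This gives an elementary, self-contained proof of their theorem, and shows that the rejection step can be omitted.

## 1. The theorem

### Model

We use the model and protocol of [1]. Place $n$ nodes independently and uniformly in $S=[0,1]^2$, and identify each node with its location. Two nodes are *neighbours* if their distance is less than $r$. Let $V_v\subseteq S$ be the Voronoi cell of node $v$, and let $a_v$ be its area. Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm.

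*Greedy routing* towards a point $t$ repeatedly passes a packet to the neighbour closest to $t$. It stops when no neighbour is closer to $t$ than the current holder. Each hop costs one transmission.

Each node $i$ holds a real value $x_i$. Fix a threshold $\tau>0$. A *round* of geographic gossip uses fresh randomness and runs as follows.

1. A uniformly random node $s$, the *initiator*, creates a packet containing its value and location.
2. The holder of the packet makes a *query*: it draws an independent uniform target $t\in S$ and routes the packet greedily towards $t$.
3. The node $v$ at which the packet stops accepts with probability $\min(1,\tau/a_v)$. If it rejects, step 2 is repeated.
4. The accepting node $v$, the *partner*, routes its value greedily back to $s$. Both nodes replace their values by $(x_s+x_v)/2$.

If $v=s$, no value changes. Taking $\tau=1$ gives the protocol without rejection.

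Let $x(k)$ be the vector of values after $k$ rounds. Its mean $\bar x$ does not depend on $k$. For fixed node locations, the averaging time is

$$
T_{\rm ave}(n,\epsilon)=\sup_{x(0)\ne0}\ \inf\Big\{k:\ \mathbb P\big(\|x(k)-\bar x\mathbf 1\|\ge\epsilon\|x(0)\|\big)\le\epsilon\Big\}.
$$

**Theorem.** *Let $r\ge r_0:=\sqrt{10\log n/n}$. With probability $1-o(1)$ over the node locations, the following hold for all $\epsilon\in(0,1)$, where $K=\lceil 6n\log\epsilon^{-1}\rceil$.*

**(a)** *For every $\tau>0$, we have $T_{\rm ave}(n,\epsilon)\le K$.*

**(b)** *If $\tau\ge c/n$ for a constant $c>0$, then the first $K$ rounds use $O\big(K\sqrt{n/\log n}\big)$ transmissions, both in expectation and with probability at least $1-\epsilon/2$. The implied constant depends only on $c$.*

For $\tau=\Theta(1/n)$, part (a) gives the main result of [1], its Theorem 1, and part (b) gives its Corollary 1. In particular, accuracy $n^{-\alpha}$ costs $O(n^{3/2}\sqrt{\log n})$ transmissions for each fixed $\alpha>0$.

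The radius $r_0$ is the one used in the proofs of [1] (see its Lemma 1). The corollary there is printed without the constant $10$. The appendix covers that smaller radius too, and nothing else depends on the appendix.

### Previous work

The simplest earlier proof we know is the original one [1]. After a routing lemma, it proceeds in four steps.

1. It estimates Voronoi areas by inscribing discs.
2. It uses the rejection sampling guarantees of Bash, Byers and Considine [4] to show that the partner's distribution is close to uniform in $\ell_2$.
3. It bounds the second eigenvalue of the expected update matrix, using a rank-one correction, Weyl's inequality and the Rayleigh–Ritz theorem.
4. It applies a theorem of Boyd, Ghosh, Prabhakar and Shah [5] to turn this into a bound on the averaging time.

The journal version [2] and the survey [3] also rest the result on near-uniformity of the partner. The journal version leaves open whether rejection is needed. It suggests that, given suitable bounds on the Voronoi areas, "alternative techniques may be able to show that our algorithm will not suffer a performance loss without rejection sampling" [2, §II-C]. Later papers obtain lower transmission costs for different protocols, such as hierarchical affine gossip [6] and path averaging [7].

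### What is new

We observe that no estimate on the partner's distribution is needed. It is enough that the initiator is uniform and independent of the partner. Lemma 1 below, proved from scratch, replaces all four steps above. Thus part (a) uses no matrices, no information about Voronoi areas and no cited theorem.

The statement also becomes stronger:

- Part (a) has an explicit constant and holds for every threshold.
- Both parts hold without rejection, which answers the question in [2].
- The high-probability cost bound no longer has the extra factor $\log n+\log\epsilon^{-1}$ that appears in [1].

The surrounding tools are standard. Tracking squared error and applying Markov's inequality is the usual method for gossip [5, 8, 9]. The extreme cases of Lemma 1, a uniform partner and a fixed partner, correspond to averaging on the complete graph and on the star, where the order $n\log\epsilon^{-1}$ is known [10, Table 2]. The principle that one uniform endpoint suffices has an analogue in card shuffling [11]. The occupancy estimate that begins Lemma 2 is of the kind used in [1].

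## 2. The averaging time

**Lemma 1.** *Suppose that in each round two nodes $s$ and $v$ average their values, and that $s$ is uniform conditionally on $v$ and on all earlier rounds. Then $T_{\rm ave}(n,\epsilon)\le K$.*

*Proof.* Put $y=x-\bar x\mathbf 1$, so that $\sum_i y_i=0$. Averaging $s$ with $v$ lowers $\|y\|^2$ by exactly $\frac12(y_s-y_v)^2$. Given $v$ and the earlier rounds, the expected decrease is

$$
\frac1{2n}\sum_{i=1}^n(y_i-y_v)^2=\frac{\|y\|^2}{2n}+\frac{y_v^2}{2}\ \ge\ \frac{\|y\|^2}{2n}.\tag{1}
$$

Hence

$$
\mathbb E\|y(K)\|^2\le\Big(1-\frac1{2n}\Big)^K\|y(0)\|^2\le\epsilon^3\|x(0)\|^2 .
$$

Markov's inequality gives $\mathbb P\big(\|y(K)\|^2\ge\epsilon^2\|x(0)\|^2\big)\le\epsilon$. ∎

To apply this, we check that the endpoint of a route does not depend on where the route starts.

**Lemma 2.** *Let $r\ge r_0$. With probability $1-o(1)$, greedy routing from any node towards any $t\in S$ stops at a node nearest to $t$, after at most $L:=71/r+1$ hops.*

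*Proof.* Cut $S$ into $m^2$ equal squares, where $m=\lceil3/r_0\rceil$. The probability that some square contains no node is at most $m^2e^{-n/m^2}=n^{-1/9+o(1)}$. So we may assume that every point of $S$ is within distance $\sqrt2\,r/3<0.48r$ of a node.

Suppose the packet is at node $u$, at distance $d$ from $t$.

If $d\ge r/2$, let $z$ be the point of the segment $ut$ at distance $r/2$ from $u$. A node within $0.48r$ of $z$ is a neighbour of $u$, and is within $d-0.02r$ of $t$. So the greedy hop reduces the distance to $t$ by at least $0.02r$. This can happen at most $\sqrt2/(0.02r)\le71/r$ times.

If $d<r/2$, a node nearest to $t$ is within $2d<r$ of $u$. So at most one more hop reaches such a node. ∎

**Proof of part (a).** Fix locations for which Lemma 2 holds. A uniform target almost surely has a unique nearest node, and the query stops there wherever it started. Replies reach $s$ for the same reason. The partner is therefore a function of the round's targets and acceptance coins alone. These are independent of $s$ and of the earlier rounds, so Lemma 1 applies. ∎

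This completes the proof of the main theorem of [1].

## 3. The number of transmissions

Without rejection, each round costs at most $2L=O(\sqrt{n/\log n})$ transmissions, and part (b) is immediate. With rejection we must also count the queries. When Lemma 2 holds, they are accepted independently, each with probability

$$
p=\sum_v a_v\min(1,\tau/a_v)=\sum_v\min(a_v,\tau).
$$

**Lemma 3.** *Let $\theta=\min(1,c/(2\pi))$. With probability $1-o(1)$, we have $p\ge\theta/4$ for all $\tau\ge c/n$.*

*Proof.* Cut $S$ into $\lceil\sqrt n\rceil^2$ equal squares. There are $2^{n+O(\sqrt n)}$ unions of these squares. A fixed union of area at most $1/4$ contains all the nodes with probability at most $4^{-n}$. So, with probability $1-o(1)$, the union $U$ of the occupied squares has area greater than $1/4$.

Every point of $U$ is within $\sqrt{2/n}$ of its nearest node. Thus $\operatorname{area}(V_v\cap U)\le\min(a_v,2\pi/n)$, and so

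$$
\min(a_v,\tau)\ge\theta\operatorname{area}(V_v\cap U).
$$

Summing over $v$ gives $p\ge\theta\operatorname{area}(U)\ge\theta/4$. ∎

**Proof of part (b).** Fix locations for which Lemmas 2 and 3 hold. Let $N$ be the number of queries in the first $K$ rounds. Each query causes at most one reply, so the cost is at most $2LN$.

Since $N$ is the waiting time for $K$ acceptances, $\mathbb EN=K/p=O(K)$.

For the tail bound, let $M=\lceil4K/p\rceil=O(K)$, and let $B$ count the acceptances among the first $M$ queries. Markov's inequality applied to $2^{-B}$ gives

$$
\mathbb P(N>M)=\mathbb P(B\le K-1)\le2^{K-1}\Big(1-\frac p2\Big)^M\le2^{K-1}e^{-2K}\le\frac{e^{-K}}2\le\frac\epsilon2 .
$$

So the cost is $O(KL)$, both in expectation and with probability at least $1-\epsilon/2$. ∎

**Remark (no threshold improves the order).** When Lemma 2 holds, some node $i$ is the partner with probability at most $1/n$. Start with value $1$ at $i$ and $0$ elsewhere. Node $i$ takes no part in the first $k$ rounds with probability at least $(1-1/n)^{2k}\ge e^{-2k/(n-1)}$. In that case the error is still $\sqrt{1-1/n}$. Hence $T_{\rm ave}(n,\epsilon)\ge\frac{n-1}2\log\epsilon^{-1}$ for all $\tau>0$, $n\ge2$ and $\epsilon\le1/2$.

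## Appendix: a smaller radius

This extension goes below the radius treated by the proofs in [1]. Some queries may now stop at a node that is not nearest to the target, so we apply (1) only in a constant fraction of the rounds. The use of lens-shaped regions follows work on the critical radius for greedy routing [12].

**Proposition.** *Let $\sqrt{\log n/n}\le r\le r_0$ and $\tau\ge c/n$. Then both conclusions of the Theorem hold with $K$ replaced by $K'=\lceil48\,\theta^{-1}n\log\epsilon^{-1}\rceil$.*

*Proof.* Put $\delta=r/100$. Take a square grid in $S$, of spacing $\Theta(r)$, with a grid point within $\delta$ of every point of $S$.

*Lenses are occupied.* For grid points $g,h$ with $|g-h|\le1.01r$, define their *lens* as the intersection of the discs of radius $0.97r$ about $g$ and $h$. Its area is at least

$$
\Big(2(0.97)^2\arccos\tfrac{1.01}{1.94}-0.505\sqrt{1.94^2-1.01^2}\Big)r^2>1.08r^2 .
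$$

The lens is centrally symmetric about the midpoint of $gh$, which lies in $S$. It also contains the disc of radius $0.465r$ about that midpoint. For large $n$ there are three cases.

- $O(r^{-2})$ lenses lie inside $S$.
- $O(r^{-1})$ lenses cross exactly one of the four lines bounding $S$. By symmetry, each has area at least $0.54r^2$ in $S$.
- $O(1)$ lenses cross two of these lines. Each has a quarter of its central disc in $S$, of area at least $0.16r^2$.

Since $nr^2\ge\log n$, the probability that some lens contains no node is

$$
O\big(n\cdot n^{-1.08}+n^{1/2}\cdot n^{-0.54}+n^{-0.16}\big)=o(1).
$$

Assume from now on that every lens contains a node.

*Routes are short.* Suppose the packet is at $u$, at distance $d\ge0.99r$ from $t$. Let $z$ be the point of the segment $ut$ at distance $0.99r$ from $u$. Choose grid points $g$ and $h$ within $\delta$ of $u$ and $z$ respectively. A node in their lens is within $0.98r$ of both $u$ and $z$. It is therefore a neighbour of $u$ within $d-\delta$ of $t$. So after $O(1/r)$ hops the packet is at distance less than $0.99r$ from $t$.

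The rest of the route stays within that distance of $t$. By the greedy rule, nodes two or more steps apart on a route are not neighbours. A disc of radius $r$ holds only $O(1)$ points at mutual distance at least $r$, so only $O(1)$ further hops occur.

*Most routes end at the nearest node.* Let $G$ be the set of points of $S$ within $\delta$ of a node. If $t\in G$, then any node at distance less than $0.99r$ from $t$ is at distance less than $r$ from the node nearest to $t$. So every route towards $t$ ends at the nearest node. In particular, all replies arrive.

A fixed point of $S$ lies outside $G$ with probability at most $(1-\pi\delta^2/4)^n=o(1)$. By Markov's inequality, $\operatorname{area}(S\setminus G)\le\theta/8$ with probability $1-o(1)$. Assume this, together with the conclusion of Lemma 3, which does not involve $r$.

*Averaging.* Generate each query from an independent pair $(t,\xi)$, where $\xi$ is uniform in $[0,1]$ and the receiving node $w$ accepts if $\xi\le\tau/a_w$. Let $v(t)$ be the node nearest to $t$. Call the query *good* if $t\in G$ and $\xi\le\tau/a_{v(t)}$. Queries are good independently, each with probability at least $p-\theta/8\ge\theta/8$. A good query ends its round with partner $v(t)$.

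The first pair $(t,\xi)$ of a round is independent of $s$. So (1) applies conditionally on that pair whenever it is good. In all other cases $\|y\|^2$ does not increase. Each round therefore multiplies $\mathbb E\|y\|^2$ by at most $1-\theta/(16n)$, and Markov's inequality gives $T_{\rm ave}(n,\epsilon)\le K'$ as in Lemma 1.

Finally, the number of queries in $K'$ rounds is at most the waiting time for $K'$ good queries. The calculation in the proof of part (b) bounds this waiting time by $O(K')$, in expectation and with probability at least $1-\epsilon/2$. Each query and each reply costs $O(1/r)$ transmissions. ∎
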